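\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Persistence and two-time uniqueness for fractional KdV]{Sharp persistence and two-time unique continuation in weighted spaces for the fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional KdV equation, Benjamin-Ono equation, Burgers-Hilbert equation, Weighted Sobolev spaces, Unique continuation principles}

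\begin{document}

\begin{abstract}
We study polynomial decay for $\partial_tu-\partial_xD^\alpha u+u\partial_xu=0$, with $-1\le\alpha<2$ and $\alpha\neq0$. We prove the persistence results in $H^s\cap L^2(|x|^{2r}dx)$, $s\ge\alpha r$, down to the larger of the energy and scaling exponents if $\alpha>0$, and down to $s=1/2$ if $\alpha<0$. For non-integer $\alpha$ and every $r>0$, we determine when a solution has decay $r$ at two times. In particular, decay $r=7/2+2\alpha$ at two times forces the solution to vanish, and no smaller exponent does. For the Benjamin-Ono and Burgers-Hilbert equations there is no such exponent: we construct non-trivial solutions that belong to the Schwartz class at two times.
\end{abstract}

\maketitle

\section{Introduction}

This work deals with real solutions of the initial value problem (IVP) for the fractional Korteweg-de Vries equation
\begin{equation}\label{eq}
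\left\{\begin{aligned}
&\partial_tu-\partial_xD^\alpha u+u\partial_xu=0,\quad x,t\in\R,\quad -1\le\alpha<2,\ \alpha\ne0,\\
&u(x,0)=u_0(x),
\end{aligned}\right.
\end{equation}
where $D^\alpha$ has symbol $|\xi|^\alpha$. We write $L=\partial_xD^\alpha$ and $\omega(\xi)=\xi|\xi|^\alpha$, and $\Hi$ is the Hilbert transform, with symbol $-i\sign(\xi)$. The family contains the Benjamin-Ono equation ($\alpha=1$) and the Burgers-Hilbert equation ($\alpha=-1$, $L=-\Hi$). The values $\alpha=\pm1/2$ give the high-frequency dispersion of capillary and gravity water waves. The $L^2$-norm and the energy $\int (D^{\alpha/2}u)^2-\frac13u^3$ are formally conserved, and the scaling-critical Sobolev index is $1/2-\alpha$.

The IVP \eqref{eq} is locally well-posed (LWP) in $H^s(\R)$ for $s>3/2$, see \cite{ABFS}. For $0<\alpha<1$, Linares, Pilod and Saut \cite{LPS} reached $s>3/2-3\alpha/8$ with solutions satisfying $\partial_xu\in L^1_TL^\infty$. Molinet, Pilod and Vento went down to $s>3/2-5\alpha/4$ in \cite{MPV1}. In \cite{MPV2} they obtained $s>3/2-\alpha/(1-\alpha)$ for $\alpha\le1/3$, $s>3(1-\alpha)/2$ for $1/3\le\alpha\le2/3$, and $s>1-3\alpha/4$ for $2/3\le\alpha\le1$. For $1<\alpha<2$ the problem is well-posed in $L^2(\R)$, see \cite{HIKK}.

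To measure decay, let $L^p_r$ be the space with norm $\|\jx^rf\|_{L^p}$, where $\jx=(1+x^2)^{1/2}$, and set
\[
Z_{s,r}=H^s(\R)\cap L^2_r,\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
\]
The theory in these spaces was developed by Iorio \cite{Io}, Fonseca and Ponce \cite{FP}, and Fonseca, Linares and Ponce \cite{FLP1,FLP2} for $1\le\alpha<2$. For weaker dispersion the reference result is the following.

\begin{thmx}[Ria\~no {\cite[Theorem 1.1]{R}}]\label{thmA}
Let $-1\le\alpha<1$, $\alpha\neq0$, and $s\ge\alpha r$. Suppose that $s>3/2$ if $\alpha<0$, and $s>3/2-3\alpha/8$ if $\alpha>0$. Then \eqref{eq} is LWP in $Z_{s,r}$ for $0<r<3/2+\alpha$, and in $\dot Z_{s,r}$ for $3/2+\alpha\le r<5/2+\alpha$. When $(\alpha,r)=(-1,1/2)$, the zero mean condition is replaced by $\Hi u_0\in L^2_{1/2}$.
\end{thmx}

For $\alpha>-1$, and under a priori assumptions on decay and regularity, \cite{R} also shows that decay $5/2+\alpha$ at three times implies $u\equiv0$, and that two times are not enough at this rate. Cunha and Ria\~no \cite{CR} treat other nonlinearities and higher dimensions. More recently, Linares and Ponce \cite{LP} proved for $\alpha=1$ that decay at two times implies regularity. For $1<\alpha<2$, Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco \cite{Six} proved such a result for $r<5/2+\alpha$. They also obtained persistence for $s\ge\alpha r$, $1/2\le r<5/2+\alpha$, and unique continuation at the rates $3/2+\alpha$ and $5/2+\alpha$; see also \cite{FRR}.

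We address two questions. The first, raised in \cite[Remark 1.2(d)]{R}, is whether Theorem \ref{thmA} holds at the regularity of Molinet, Pilod and Vento. The second is whether stronger decay at only \emph{two} times forces $u\equiv0$. Negative answers for particular weights can be found in \cite{FLP1,FLP2,Fl,R}, see also \cite{Cu}. To our knowledge, the question for arbitrary weights had not been settled.

Our results do not depend on a particular local theory. Let
\[
\sigma=\tfrac12\quad\text{if }\alpha<0,\qquad \sigma=\max\{\tfrac\alpha2,\tfrac12-\alpha\}\quad\text{if }\alpha>0 .
\]
A real distributional solution $u\in C([0,T];H^\sigma)$ is called \emph{admissible} if
\begin{equation}\label{adm}
\frac{d}{dt}\int wu^2\,dx=Q_w(u)+\frac23\int w'u^3\,dx,\qquad Q_w(f):=2\int wf\,Lf\,dx,
\end{equation}
for every $w\in C^\infty_b(\R)$, the space of functions bounded together with all their derivatives. By Lemmas \ref{comm} and \ref{admlem}, the right-hand side is well defined, every solution in $C([0,T];H^{\max\{\sigma,1/2\}})$ is admissible, and so is every limit of smooth solutions in $C([0,T];H^\sigma)$.

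\begin{theorem}\label{T1}
Let $-1\le\alpha<2$, $\alpha\ne0$, $r>0$ and $s\ge\max\{\sigma,\alpha r\}$. Let $u\in C([0,T];H^s)$ be an admissible solution with $u_0\in L^2_r$. Then $u\in C([0,T];Z_{s,r})$ in each of the following cases:
\begin{itemize}
\item[(i)] $r<3/2+\alpha$;
\item[(ii)] $\alpha>-1$, $3/2+\alpha\le r<5/2+\alpha$ and $\int u_0\,dx=0$;
\item[(iii)] $\alpha=-1$, $1/2\le r<3/2$ and $\Hi u_0\in L^2_r$.
\end{itemize}
The norm of $u$ is bounded in terms of $T$, $\|u\|_{L^\infty_TH^s}$ and $\|u_0\|_{L^2_r}$. If solutions $u^n$ satisfy the same hypotheses, $u^n\to u$ in $C([0,T];H^s)$ and $u^n_0\to u_0$ in $L^2_r$, then $u^n\to u$ in $C([0,T];Z_{s,r})$. In case (iii), these statements hold with $\|f\|_{L^2_r}+\|\Hi f\|_{L^2_r}$ in place of $\|f\|_{L^2_r}$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] For $s\ge\max\{\sigma,\alpha r\}$, well-posedness in $H^s$ therefore implies well-posedness in the weighted spaces. For $0<\alpha\le4/5$ this covers every $s$ reached in \cite{MPV1,MPV2}. For $\alpha\le1/3$ it covers every $s$ allowed by scaling.
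\item[(b)] For $\alpha>4/5$, the only pairs with $s\geq\alpha r$ in the known local theory that we do not cover are $r<1/2$, $\alpha r\le s<\alpha/2$. For $1<\alpha<2$ and $r\ge1/2$, persistence was already proved in \cite{Six}.
\end{itemize}
\end{remark}

The next theorem describes decay at two times for all $r$. Nothing is assumed about decay at intermediate times.

\begin{theorem}\label{T2}
Let $\alpha\in(-1,2)\setminus\{0,1\}$ and $r>0$. Let $u\not\equiv0$ be an admissible solution on $[0,T]$ with $u_0\in L^2_r$. Consider the conditions
\begin{itemize}
\item[(a)] $r<7/2+2\alpha$;
\item[(b)] $\displaystyle\int_0^T\!\!\int x^ku(x,t)\,dx\,dt=0$ for every integer $k$ with $0\le k\le r-3/2-\alpha$;
\item[(c)] $u\in C([0,T];H^{\alpha r})$, which is automatic if $\alpha<0$.
\end{itemize}
If $u(T)\in L^2_r$, then (a) and (b) hold. Conversely, (a), (b) and (c) imply $u(T)\in L^2_r$.

If $\alpha>0$ and $\partial_xu\in L^1([0,T];L^\infty)$, then $u(T)\in L^2_r$ also implies (c), and (c) is equivalent to $u_0\in H^{\alpha r}$.
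\end{theorem}

Condition (b) for $k=0$ says that $\int u_0\,dx=0$. We shall see that, once this holds, the other integrals in (b) converge absolutely. Condition (a) says that
\[
u(t_1),\,u(t_2)\in L^2_{7/2+2\alpha}\ \text{ for some } t_1\ne t_2\quad\Longrightarrow\quad u\equiv0 .
\]
This exponent is optimal, and there is no analogue for $\alpha=\pm1$.

\begin{theorem}\label{T3}
Let $T>0$ and $s\ge2$. Let $\mathcal O_T$ be the non-empty open set of real data in $H^s$ whose solution exists in $C([0,T];H^s)$. There is a dense subset of $\mathcal O_T$, consisting of Schwartz functions, whose solutions satisfy:
\begin{itemize}
\item[(i)] $u(T)\in L^2_r$ for all $r<7/2+2\alpha$, if $\alpha\in(-1,2)\setminus\{0,1\}$;
\item[(ii)] $u(T)\in \mathcal S(\R)$, if $\alpha=1$, or if $\alpha=-1$ and $T\notin\pi\Z$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] For non-integer $\alpha$, the largest number of times at which a non-trivial solution can belong to $L^2_r$ is now known for every $r$. It is infinite for $r<5/2+\alpha$, two for $5/2+\alpha\le r<7/2+2\alpha$, and one for $r\ge7/2+2\alpha$. Three times are excluded in the middle range because $\int xu\,dx$ is affine in $t$ with slope $\|u_0\|_{L^2}^2/2$, while (b) gives it a zero between any two such times.
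\item[(b)] For the Benjamin-Ono equation, no polynomial weight at two times implies $u\equiv0$.
\item[(c)] For the Burgers-Hilbert equation, the optimal number of times was asked for in \cite[Remark 1.8(b)]{R}. By (ii), two times do not suffice in general, whatever the polynomial weight. Odd multiples of $\pi$ must be excluded, by \cite[Theorem 1.4(i)]{R}. We do not settle the case of even multiples.
\item[(d)] We do not know whether the assumption on $\partial_xu$ can be removed from the last part of Theorem \ref{T2}.
\end{itemize}
\end{remark}

The proofs separate low and high frequencies. On high frequencies the dispersion is essentially local, so weights of any order can be propagated. Low frequencies are computed from Duhamel's formula, where $u^2$ has twice the decay of $u$. This allows us to double the weight at each step. The energy estimate uses a pointwise identity in the spirit of C\'ordoba and C\'ordoba \cite{CC}. The one-sided weights come from Kato \cite{K}, and their use at two times follows Isaza, Linares and Ponce \cite{ILP}. The role of the first moment goes back to \cite{Io,FLP1}. Theorem \ref{T3} combines a Borel-type series with a fixed point argument.

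Section \ref{S2} contains the notation and the linear estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{S2}

\subsection{Notation}

We use $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $m_k(f)=\int x^kf\,dx$ and $\|f\|_w^2=\int w|f|^2dx$. We say that $u$ is \emph{bounded in} $X$ if $\sup_{0\le t\le T}\|u(t)\|_X<\infty$. We put $\beta=\max\{\alpha,0\}/2$, so that $\beta\le\sigma$ and $\sigma+2\beta\ge1/2$.

Fix an even $\phi\in C_c^\infty([-2,2])$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$, and let $\widetilde\phi=\phi(\cdot/4)$. The Fourier multipliers with symbols $\phi$ and $\widetilde\phi$ are denoted by $P$ and $\widetilde P$.

Fix also a smooth partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\Z$, with $\chi\geq0$ supported in $[-1,1]$. For $s\ge0$ one has $\sum_j\|\chi_jf\|_{H^s}^2\lesssim\|f\|^2_{H^s}$. The tails of this series tend to zero uniformly on compact subsets of $H^s$.

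If a weight satisfies $w(x)\lesssim w(y)\langle x-y\rangle^{2\rho}$, Young's inequality gives
\begin{equation}\label{young}
\|\psi*f\|_w\lesssim\|\psi\|_{L^1_\rho}\|f\|_w,\qquad \|\psi*f\|_w\lesssim\|\psi\|_{L^2_\rho}\|w^{1/2}f\|_{L^1}.
\end{equation}

\subsection{Commutator estimates}

Away from the origin, the kernel of $L$ is $K(z)=c_\alpha\sign(z)|z|^{-2-\alpha}$. More precisely, $Lf=\mathrm{p.v.}\,K*f$ if $\alpha<0$, and
\begin{equation}\label{kernel}
Lf(x)=\mathrm{p.v.}\!\int K(z)\big(f(x-z)-f(x)+zf'(x)\big)dz\qquad\text{if }0<\alpha<2 .
\end{equation}
In the second case $c_\alpha>0$, because the symbol of \eqref{kernel} is $i\int K(z)(z\xi-\sin z\xi)\,dz$.

Let $K_0(z)=\phi(2z)K(z)$ and $K_\infty=K-K_0$. Convolution with $K_\infty$ is bounded on $L^2$. Since $K_\infty$ is a smooth symbol, $\widehat{K_1}=(1-\phi(2\xi))\widehat{K_\infty}$ defines a real odd Schwartz function $K_1$, and
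\begin{equation}\label{K1}
K_\infty*f=K_1*f\qquad\text{if }\widehat f=0\text{ on }(-1,1).
\end{equation}
For real $w\in C_b^\infty$ we set
\[
w_j=\sup_{|x-j|\le3}\big(|w'(x)|+|w'''(x)|\big),\qquad S_w(f)=\sum_jw_j\|\chi_jf\|_{H^\beta}^2 .
\]
We also set $\mathcal D_w=0$ if $\alpha<0$, and
\[
\mathcal D_w(f)=\frac12\iint(w(x)-w(y))K_0(x-y)(f(x)-f(y))^2dx\,dy\qquad\text{if }\alpha>0 .
\]

\begin{lemma}\label{comm}
The form $Q_w$ extends continuously to real $f\in H^\beta$, and
\begin{equation}\label{Qid}
Q_w(f)=2\int wf\,(K_\infty*f)\,dx+R_w(f)-\mathcal D_w(f),
\end{equation}
where $|R_w(f)|\lesssim\sum_jw_j\|\chi_jf\|_{L^2}^2$ and $|\mathcal D_w(f)|\lesssim S_w(f)$. Moreover,
\begin{equation}\label{cubic}
\Big|\int w'f^3dx\Big|\lesssim\sum_jw_j\|\chi_jf\|_{H^\sigma}\|\chi_jf\|^2_{H^\beta}.
\end{equation}
If $\alpha>0$, and $w_j\lesssim w'(x)\lesssim w(x)$ whenever $|x-j|\le3$, then
\begin{equation}\label{coer}
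\mathcal D_w(f)\ge cS_w(f)-C\|f\|_w^2\qquad\text{for some }c>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in H^\infty$ and $L_0=L-K_\infty*$. If $\alpha<0$, take
\[
R_w(f)=2\int wfL_0f=\iint(w(x)-w(y))K_0(x-y)f(x)f(y)\,dx\,dy,
\]
and use that $zK_0(z)$ is integrable and supported in $[-1,1]$.

If $\alpha>0$, then $L_0f$ is given by \eqref{kernel} with $K_0$ in place of $K$, plus a constant multiple of $f'$. Hence
\[
2fL_0f=L_0(f^2)-\mathrm{p.v.}\!\int K_0(x-y)(f(x)-f(y))^2dy .
\]
Multiply by $w$, integrate, and use that $K_0$ is odd. This gives \eqref{Qid} with $R_w(f)=-\int f^2L_0w$. By Taylor's formula, $|L_0w|\lesssim w_j$ on the support of $\chi_j$.

Next recall that
\[
\|g\|^2_{H^{\alpha/2}}\sim\|g\|^2_{L^2}+\iint_{|x-y|\le\delta}\frac{(g(x)-g(y))^2}{|x-y|^{1+\alpha}}\,dx\,dy,\qquad \delta=\tfrac12,\,1 .
\]
Writing $f=\sum\chi_jf$ gives the upper bound for $\mathcal D_w$. Under the last hypothesis, the integrand of $\mathcal D_w$ is non-negative. For $|x-j|\le2$ and $|x-y|\le1/2$ it is at least $cw_j|x-y|^{-1-\alpha}(f(x)-f(y))^2$. Applying the equivalence to $g=\chi_jf$ and summing gives \eqref{coer}.

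Finally, $\|g\|^3_{L^3}\lesssim\|g\|^3_{H^{1/6}}\le\|g\|_{H^\sigma}\|g\|^2_{H^\beta}$ because $\sigma+2\beta\ge1/2$. This gives \eqref{cubic}.
\end{proof}

\begin{lemma}\label{admlem}
A limit in $C([0,T];H^\sigma)$ of admissible solutions is admissible. Every real distributional solution in $C([0,T];H^{\max\{\sigma,1/2\}})$ is admissible.
\end{lemma}

The proof is in Appendix A. Taking $w=1$ in \eqref{adm} shows that admissible solutions conserve the $L^2$-norm. Admissibility is preserved by the symmetry $u(x,t)\mapsto u(-x,T-t)$.

\subsection{Weights and low-frequency multipliers}

For $\rho>0$ and $N\ge1$ we use the bounded weights
\begin{equation}\label{weights}
w=(\theta^{-1}+N^{-1})^{-2\rho},\qquad\text{where }\ \theta(x)=\jx\ \text{ or }\ \theta(x)=1+\log(1+e^x).
\end{equation}
We call them \emph{two-sided} and \emph{one-sided}, respectively. They increase to $\theta^{2\rho}$ as $N\to\infty$. Differentiating, one finds that, uniformly in $N$,
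\begin{equation}\label{wprop}
w(x)\lesssim w(y)\langle x-y\rangle^{2\rho},\qquad w_j\lesssim \frac{w(j)}{\theta(j)}\lesssim w(j)^{1-\frac1{2\rho}}\lesssim w(j).
\end{equation}
The one-sided weights also satisfy $w'(x)\sim w_j$ for $|x-j|\le3$.

We say that a symbol $m$ has \emph{order} $\gamma>0$ if it is compactly supported, smooth away from $0$, and $|m^{(n)}(\xi)|\le C_n|\xi|^{\gamma-n}$ for all $n$.

\begin{lemma}\label{mult}
Let $\rho>0$, let $m$ have order $\gamma$, and let $\kappa=m^\vee$.
\begin{itemize}
\item[(i)] $|\kappa^{(n)}(x)|\lesssim_n\jx^{-1-\gamma-n}$. In particular, $\kappa\in L^2_\rho$ if $\rho<\gamma+1/2$.
\item[(ii)] For $f\in L^2_\rho$,
\[
\Big\|\kappa*f-\sum_{0\le k\le\rho-\gamma-1/2}\frac{(-1)^k}{k!}m_k(f)\,\kappa^{(k)}\Big\|_{L^2_\rho}\lesssim\|f\|_{L^2_\rho}.
\]
\item[(iii)] Let $q_1,\dots,q_n$ be homogeneous functions of distinct degrees in $(0,\rho-1/2]$. Suppose that each is even or odd and that none is a polynomial. If $(\widetilde\phi\sum c_iq_i)^\vee\in L^2_\rho$, then all $c_i=0$.
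\end{itemize}
\end{lemma}

The proof is in Appendix B.

\section{Proof of Theorem \ref{T1}}\label{S3}

We work under a hypothesis that will also serve for Theorem \ref{T2}. Throughout this section $u$ is admissible, $u_0\in L^2_r$, and one of the following holds:
\begin{itemize}
\item[(A)] $u$ is bounded in $H^{\alpha r}$ (always true if $\alpha<0$);
\item[(B)] $\alpha>0$ and $u(T)\in L^2_r$.
\end{itemize}
Under (A), all bounds below depend only on $T$, $\|u\|_{L^\infty_TH^{\max\{\sigma,\alpha r\}}}$ and the weighted norms of the data.

Write $u=l+h$ with $l=Pu$, and set
\[
G=-\tfrac12\partial_xP(u^2),\qquad F=\tfrac12\partial_x\big(P(u^2)-l^2\big).
\]
Then
\begin{equation}\label{duh}
l(t)=e^{tL}Pu_0+\int_0^te^{(t-\tau)L}G(\tau)\,d\tau
\end{equation}
and $\partial_th=Lh-h\partial_xh-\partial_x(lh)+F$. For $w\in C_b^\infty$ we have
\begin{equation}\label{hid}
\frac d{dt}\int wh^2=Q_w(h)+\frac23\int w'h^3+\int(w'l-w\partial_xl)h^2+2\int whF .
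\end{equation}
To justify this, expand $h^2=u^2-2ul+l^2$. Use \eqref{adm} for the first term. For the other two use the equation, noting that $l\in C^1([0,T];H^n)$ for all $n$. The derivative is then a continuous function of $u(t)\in H^\sigma$. It agrees with the right-hand side of \eqref{hid} on $H^\infty$, by integration by parts, and hence on $H^\sigma$.

Since $l^2=\widetilde P(l^2)$, the inequalities \eqref{young} give, for the weights \eqref{weights},
\begin{equation}\label{FG}
\|F\|_w+\|G\|_w\lesssim\|u\|_{L^2}\|u\|_w,\qquad \|F\|_{L^2_\rho}+\|G\|_{L^2_\rho}\lesssim\|u\|^2_{L^2_{\rho/2}} .
\end{equation}
For $\alpha>-1$ we write $e^{tL}\widetilde P=\widetilde P+\kappa_t*$. The symbol $\widehat{\kappa_t}=(e^{it\omega}-1)\widetilde\phi$ and its time derivative have order $1+\alpha$, uniformly in $t\in[0,T]$. For $\alpha=-1$ we have $e^{tL}=\cos t-\sin t\,\Hi$.

\subsection{High frequencies}

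\begin{prop}\label{high}
\begin{itemize}
\item[(i)] If $0<\rho\le r$ and $F$ is bounded in $L^2_\rho$, then $h$ is bounded in $L^2_\rho$.
\item[(ii)] There is $\rho>0$ such that $u$ is bounded in $L^2_\rho$.
\end{itemize}
\end{prop}

\begin{proof}
Let $0<\rho\le r$. Take $w$ two-sided under (A) and one-sided under (B). We claim that, uniformly in $N$,
\begin{equation}\label{gron}
\frac d{dt}\|h\|_w^2\le C\big(1+\|h\|_w^2+\|F\|_w^2\big).
\end{equation}
We have $\|l\|_{W^{1,\infty}}\lesssim\|u_0\|_{L^2}$. By \eqref{young}, \eqref{K1}, \eqref{Qid} and \eqref{wprop}, the right-hand side of \eqref{hid} is therefore at most
\[
-\mathcal D_w(h)+\frac23\int w'h^3+C\big(\|h\|_w^2+\|F\|_w^2\big).
\]

Assume (A). The first two terms are $O(S_w(h))$ by Lemma \ref{comm}. If $\alpha<0$, then $S_w(h)\lesssim\|h\|_w^2$. If $\alpha>0$ and $\rho\le1/2$, then $w_j\lesssim1$ and $S_w(h)\lesssim\|h\|^2_{H^\sigma}$. If $\alpha>0$ and $\rho>1/2$, interpolation and \eqref{wprop} give
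\begin{equation}\label{interp}
w_j\|\chi_jh\|^2_{H^{\alpha/2}}\lesssim\big(w(j)\|\chi_jh\|_{L^2}^2\big)^{1-\frac1{2\rho}}\big(\|\chi_jh\|^2_{H^{\alpha\rho}}\big)^{\frac1{2\rho}},
\end{equation}
so that $S_w(h)\lesssim\|h\|_w^2+\|h\|^2_{H^{\alpha\rho}}$. This proves \eqref{gron} in case (A).

Assume (B). The set $\{h(t):0\le t\le T\}$ is compact in $H^\sigma$, so $\sup_t\|\chi_jh(t)\|_{H^\sigma}\to0$ as $|j|\to\infty$. For $j_0$ large, the terms of \eqref{cubic} with $|j|>j_0$ are absorbed by the term $cS_w(h)$ in \eqref{coer}. Those with $|j|\le j_0$ are bounded uniformly in $N$ and $t$. This proves \eqref{gron} in case (B).

For (i), apply Gronwall's inequality and let $N\to\infty$. Under (A) this is the assertion. Under (B) it bounds $\int_0^\infty\jx^{2\rho}h^2dx$. The same argument applied to $u(-x,T-t)$, whose initial value belongs to $L^2_r$, bounds the integral over $x<0$.

For (ii), take $\rho\le r$ with $\rho<1+\alpha$ if $\alpha>-1$, and with $\rho<1/2$ if $\alpha=-1$. Then $e^{tL}\widetilde P$ is bounded on $L^2(w\,dx)$, uniformly in $N$ and $t$. For $\alpha>-1$ this follows from \eqref{young} and $\kappa_t\in L^1_\rho$. For $\alpha=-1$ it follows from the uniform boundedness of $\Hi$ for the truncated weights $\min\{\jx,N\}^{2\rho}$, $2\rho<1$, see \cite{FP}. Now \eqref{duh}, \eqref{FG} and \eqref{gron} give
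\[
\|u(t)\|_w^2\lesssim1+\int_0^t\|u(\tau)\|_w^2d\tau ,
\]
and we conclude as in (i).
\end{proof}

\subsection{Low frequencies}

Whenever the integrals make sense, we define
\begin{equation}\label{mu}
\mu_k(t)=m_k(u_0)+\frac k2\int_0^tm_{k-1}(u^2(\tau))\,d\tau ,\qquad \mu_0=m_0(u_0).
\end{equation}

\begin{prop}\label{tail}
Let $\alpha>-1$ and $0<\rho\le r$, and suppose that $u$ is bounded in $L^2_{\rho/2}$. Then $h$ and $u-\Theta_\rho$ are bounded in $L^2_\rho$, where
\begin{equation}\label{Theta}
\widehat{\Theta_\rho}(\xi,t)=\widetilde\phi(\xi)\sum_{0\le k\le\rho-3/2-\alpha}\frac{(-i\xi)^k}{k!}\,i\omega(\xi)\int_0^t\mu_k(\tau)e^{i(t-\tau)\omega(\xi)}d\tau .
\end{equation}
\end{prop}

\begin{proof}
The bound for $h$ follows from \eqref{FG} and Proposition \ref{high}(i). By \eqref{duh},
\begin{equation}\label{duh2}
l(t)=Pu_0+\int_0^tG\,d\tau+\kappa_t*Pu_0+\int_0^t\kappa_{t-\tau}*G(\tau)\,d\tau ,
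\end{equation}
and $Pu_0$ and $G$ are bounded in $L^2_\rho$. Apply Lemma \ref{mult}(ii) with $\gamma=1+\alpha$. Since $\phi=1$ near $0$, we have $m_k(Pu_0)=\mu_k(0)$ and $m_k(G)=\mu_k'$. Hence, up to a function bounded in $L^2_\rho$, $l(t)$ equals
\[
\sum_{0\le k\le\rho-3/2-\alpha}\frac{(-\partial_x)^k}{k!}\Big(\mu_k(0)\kappa_t+\int_0^t\mu_k'(\tau)\kappa_{t-\tau}\,d\tau\Big).
\]
Since $\kappa_0=0$, an integration by parts in $\tau$ shows that this is $\Theta_\rho(t)$.
\end{proof}

We have $\Theta_\rho=0$ if $\rho<3/2+\alpha$. The same is true for $\rho<5/2+\alpha$ if $m_0(u_0)=0$. Starting from Proposition \ref{high}(ii) and doubling $\rho$ finitely many times, we obtain the following.

\begin{cor}\label{double}
Let $\alpha>-1$ and $\rho\le r$. Then $u$ is bounded in $L^2_\rho$ if $\rho<3/2+\alpha$. If $r\ge3/2+\alpha$ and $m_0(u_0)=0$, the same holds for $\rho<5/2+\alpha$.
\end{cor}

\subsection{End of the proof}

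The hypotheses of Theorem \ref{T1} imply (A). For $\alpha>-1$, Corollary \ref{double} shows that $u$ is bounded in $L^2_r$.

Let $\alpha=-1$. Then $\Hi u_0\in L^2_r$, by assumption in case (iii) and because $r<1/2$ in case (i). The function $\Hi G$ is obtained from $-\frac12P(u^2)$ by the multiplier $|\xi|\widetilde\phi$, which has order $1$. Lemma \ref{mult}(ii) gives $\|\Hi G\|_{L^2_\rho}\lesssim\|u\|^2_{L^2_{\rho/2}}$ for $\rho<3/2$. Thus, if $u$ is bounded in $L^2_{\rho/2}$ and $\rho\le r$, then \eqref{duh} bounds $l$ and $\Hi l$ in $L^2_\rho$, and Proposition \ref{high}(i) bounds $h$. Also $\|\Hi h\|_{L^2_\rho}\lesssim\|h\|_{L^2_\rho}$, because $\sign(\xi)(1-\phi(2\xi))\in C_b^\infty$. Doubling $\rho$, we find that $u$ and $\Hi u$ are bounded in $L^2_r$.

It remains to prove the continuity statements. Let $u^n\to u$ be as in the theorem; the constant sequence is allowed. These solutions are uniformly bounded in $L^2_r$, so they converge in $C([0,T];L^2_{r/2})$ by interpolation. By the bilinear form of \eqref{FG}, $F^n\to F$ and $G^n\to G$ in $C([0,T];L^2_r)$. Then \eqref{duh2} and Lemma \ref{mult}(ii) give $l^n\to l$ in the same space. For $\alpha=-1$, \eqref{duh} gives this for $l^n$ and $\Hi l^n$. So it suffices to show that
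\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{n,t}\int_{|x|\ge2R}\jx^{2r}(h^n)^2dx=0 .
\end{equation}

Use \eqref{hid} with $w$ equal to $1-\phi(x/R)$ times the two-sided weight with $\rho=r$. Then $w_j\lesssim\langle j\rangle^{2r-1}$, and $w_j=0$ for $|j|<R-3$. We check that each term tends to zero as $R\to\infty$, uniformly in $n$, $t$ and $N$.
\begin{itemize}
\item The terms $R_w$, $\mathcal D_w$ and the cubic term are $O(S_w(h^n))$. This is $O(R^{-1})$ if $\alpha<0$. If $\alpha>0$, it is bounded by a positive power of $\sum_{|j|\ge R-3}\|\chi_jh^n\|_{H^s}^2$, using \eqref{interp} and H\"older's inequality when $r>1/2$. This sum tends to zero by compactness in $H^s$.
\item The convolution term is $\iint(w(x)-w(y))K_1(x-y)h^n(x)h^n(y)$. It is $O(R^{-1})$, since $|w(x)-w(y)|\lesssim R^{-1}\jx^r\langle y\rangle^r\langle x-y\rangle^{2r+1}$.
\item The last two terms of \eqref{hid} are bounded by multiples of $\|l^n\|_{W^{1,\infty}(|x|\ge R)}$ and $\|\jx^rF^n\|_{L^2(|x|\ge R)}$. Both tend to zero by compactness.
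\end{itemize}
Since $h^n(0)$ converges in $L^2_r$, integrating in time and letting $N\to\infty$ gives \eqref{tight}. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Conditions (a) and (b)}

If $u(T)\in L^2_r$, or if (c) holds, then (A) or (B) is satisfied. It therefore suffices to prove that, under (A) or (B), $u(T)\in L^2_r$ if and only if (a) and (b) hold. For $r<3/2+\alpha$ this is Corollary \ref{double}, so let $r\ge3/2+\alpha$.

Expand the exponential in \eqref{Theta}. By Lemma \ref{mult}(i), terms of order greater than $\rho-1/2$ contribute elements of $L^2_\rho$. Hence, when $\rho\le r$ and $u$ is bounded in $L^2_{\rho/2}$, we have $u(T)\in L^2_\rho$ if and only if
\begin{equation}\label{exp}
\Big(\widetilde\phi\sum_{\substack{j\ge1,\ k\ge0\\k+j(1+\alpha)\le\rho-1/2}}\frac{(-i\xi)^k(i\omega)^j}{k!}A_{j,k}\Big)^\vee\in L^2_\rho,\qquad A_{j,k}=\int_0^T\frac{(T-t)^{j-1}}{(j-1)!}\mu_k(t)\,dt .
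\end{equation}

First take $\rho=3/2+\alpha$, as Corollary \ref{double} allows. Only $(j,k)=(1,0)$ occurs, and $A_{1,0}=Tm_0(u_0)$. By Lemma \ref{mult}(iii), $u(T)\in L^2_{3/2+\alpha}$ if and only if $m_0(u_0)=0$. By Corollary \ref{double}, $u$ is bounded in $L^1$, and \eqref{duh} at $\xi=0$ gives $m_0(u(t))=m_0(u_0)$. So this is condition (b) for $k=0$.

From now on we assume $m_0(u_0)=0$, so that $A_{j,0}=0$ for all $j$. Take $\rho=\min\{r,7/2+2\alpha\}$. Since $\rho/2<5/2+\alpha$, Corollary \ref{double} shows that \eqref{exp} applies. The remaining terms are
\[
A_{1,k}\,\xi^{k+1}|\xi|^\alpha\quad(1\le k\le\rho-3/2-\alpha),\qquad\text{and}\quad A_{2,1}\,\xi^3|\xi|^{2\alpha}\quad\text{if }\rho=7/2+2\alpha,
\]
up to non-zero constants. As $\alpha\notin\Z$, their degrees are distinct and none of them is a polynomial. By Lemma \ref{mult}(iii), $u(T)\in L^2_\rho$ if and only if all these coefficients vanish.

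Suppose that $r\ge7/2+2\alpha$ and $u(T)\in L^2_r$. Then $A_{1,1}=A_{2,1}=0$. Since $\mu_1(t)=m_1(u_0)+\frac t2\|u_0\|_{L^2}^2$, these two equations read
\[
m_1(u_0)+\frac T4\|u_0\|^2_{L^2}=0,\qquad m_1(u_0)+\frac T6\|u_0\|^2_{L^2}=0 .
\]
Hence $u_0=0$, and $u\equiv0$ by conservation of the $L^2$-norm. This proves that (a) is necessary.

Suppose that $r<7/2+2\alpha$. Then $u(T)\in L^2_r$ if and only if $\int_0^T\mu_k\,dt=0$ for $1\le k\le r-3/2-\alpha$. It remains to see that $\mu_k(t)=m_k(u(t))$ for these $k$. They satisfy $k<2+\alpha$ and $k+1/2<r$, so $x^ku$ is bounded in $L^1$ by Corollary \ref{double}. Since $\widehat{u_0}(\xi)=O(|\xi|)$, formula \eqref{duh} gives
\[
\widehat u(\xi,t)=\widehat{u_0}(\xi)-\frac{i\xi}2\int_0^t\widehat{u^2}(\xi,\tau)\,d\tau+O(|\xi|^{2+\alpha})\qquad\text{as }\xi\to0 .
\]
Comparing Taylor coefficients of order $k$ proves the identity.

\subsection{Condition (c)}

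If $u(T)\in L^2_r$, we now know that $r<7/2+2\alpha$ and that $u$ is bounded in $L^2_{r/2}$. By Proposition \ref{tail}, $h$ is bounded in $L^2_r$. The next proposition therefore completes the proof of Theorem \ref{T2}. Its first step is a standard frequency-localized energy estimate, compare \cite{KT}.

\begin{prop}
Let $0<\alpha<2$, and let $u$ be admissible with $\partial_xu\in L^1_TL^\infty$. If $u_0\in H^{\alpha r}$, or if $h$ is bounded in $L^2_r$, then $u\in C([0,T];H^{\alpha r})$.
\end{prop}

\begin{proof}
For dyadic $\lambda\geq 32$, let $P_\lambda$ have symbol $\phi(\xi/\lambda)-\phi(2\xi/\lambda)$, and let $v=P_\lambda u=P_\lambda h$. Then
\[
\partial_tv=Lv-u\partial_xv+f,\qquad f=-[P_\lambda,u]\partial_xu .
\]
Let $u_>=\sum_{\nu\ge\lambda/8}P_\nu u$ and $u_<=u-u_>$. Integrating by parts in the kernel shows that $[P_\lambda,u]\partial_x$ has norm $O(\|\partial_xu\|_{L^\infty})$ on $L^2$. By the Fourier supports, $[P_\lambda,u]\partial_xu_<=P_\lambda(u_>\partial_xu_<)$. Hence
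\[
\|f\|_{L^2}\lesssim\|\partial_xu\|_{L^\infty}\|u_>\|_{L^2}.
\]

Split $[0,T]$ into finitely many intervals $J$ with $\int_J\|\partial_xu\|_{L^\infty}dt\le\epsilon<1$. On one such interval put
\[
e_\lambda=\sup_J\|P_\lambda u\|^2_{L^2},\qquad E_\lambda=\sum_{\nu\ge\lambda/8}e_\nu .
\]
The $L^2$ estimate for $v$ gives
\begin{equation}\label{env0}
e_\lambda\le\|v(t)\|_{L^2}^2+C\epsilon E_\lambda\qquad\text{for every }t\in J .
\end{equation}
We claim that, for $\lambda\ge\lambda_0(J,\epsilon)$,
\begin{equation}\label{env}
e_\lambda\le C\epsilon E_\lambda+b_\lambda,\qquad\sum_\lambda\lambda^{2\alpha r}b_\lambda<\infty,
\end{equation}
with $C$ independent of $J$ and $\epsilon$. If $u$ belongs to $H^{\alpha r}$ at the left endpoint of $J$, this is \eqref{env0}.

Suppose instead that $h$ is bounded in $L^2_r$. Let $R=\epsilon|J|\lambda^\alpha$ and $a(x)=\int_0^x\phi(y/R)\,dy$. Then $a$ is non-decreasing, $|a|\le2R$, and $a(x)=x$ on $[-R,R]$. By \eqref{K1} and \eqref{Qid},
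\[
\frac d{dt}\int av^2=-\mathcal D_a(v)+O(\|v\|_{L^2}^2)+\int\partial_x(au)v^2+2\int avf .
\]
Restrict the non-negative integrand of $\mathcal D_a(v)$ to $|y|\le R-1$ and $z=x-y\in[1/(2\lambda),1/\lambda]$. For such $z$, Plancherel's identity gives $\|v(\cdot+z)-v\|_{L^2}\gtrsim\|v\|_{L^2}$. Thus
\[
\mathcal D_a(v)\ge c\lambda^\alpha\|v\|^2_{L^2}-C\lambda^\alpha\|v\|^2_{L^2(|x|\ge R-2)} .
\]
Integrate over $J$ and divide by $\lambda^\alpha|J|$. Since $u\in L^1_TL^\infty$, for large $\lambda$ we obtain
\[
\frac1{|J|}\int_J\|v\|_{L^2}^2dt\lesssim\epsilon E_\lambda+\frac1{|J|}\int_J\|v\|^2_{L^2(|x|\ge R-2)}dt .
\]
Moreover, $\|v\|_{L^2(|x|\ge R-2)}\lesssim\|h\|_{L^2(|x|\ge R/2)}+O(\lambda^{-n})$ for every $n$, and
\[
\sum_\lambda\lambda^{2\alpha r}\|h\|^2_{L^2(|x|\ge R/2)}\lesssim_{\epsilon,J}\|h\|^2_{L^2_r}.
\]
Averaging \eqref{env0} over $J$ now gives \eqref{env}.

Finally, let $g_\lambda=\min\{\lambda^{2\alpha r},N\lambda^{\delta}\}$ with $\delta=\min\{\sigma,2\alpha r\}$. Then $\sum g_\lambda e_\lambda<\infty$, because $e_\lambda\lesssim\lambda^{-2\sigma}$. Also $\sum_{\lambda\le8\nu}g_\lambda\lesssim g_\nu$, uniformly in $N$. Multiply \eqref{env} by $g_\lambda$ and sum over $\lambda\ge\lambda_0$. If $\epsilon$ was chosen small enough, the terms containing $e_\nu$ with $\nu\ge\lambda_0$ are absorbed on the left. Letting $N\to\infty$ gives $\sum\lambda^{2\alpha r}e_\lambda<\infty$, so $u\in C(J;H^{\alpha r})$. We apply this to the intervals $J$ in order.
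\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Real Schwartz functions whose Fourier transform vanishes near $0$ are dense in $\mathcal O_T$. Fix such a function $f$; all its moments vanish. For $0<\delta<1$ let
\[
\mathcal B=\big\{f+g:\ g\in\mathcal S(\R)\text{ real},\ \operatorname{supp}\widehat g\subset[-2,2],\ m_0(g)=0,\ \|g\|_{L^2}\le\delta\big\}.
\]
If $\delta$ is small, $\mathcal B$ lies in any prescribed $H^s$-neighborhood of $f$ in $\mathcal O_T$. By the classical local theory and persistence of regularity \cite{ABFS}, the solutions with data in $\mathcal B$ are uniformly bounded in $C([0,T];H^n)$ for each $n$, and depend continuously on the data. It suffices to find one datum in $\mathcal B$ with the required property.

\begin{lemma}\label{Phi}
There are maps $\Phi_k:\mathcal B\to\R$, $k\ge1$, with the following properties.
\begin{itemize}
\item[(1)] $\Phi_k$ is continuous in the Schwartz topology, and bounded on subsets of $\mathcal B$ that are bounded in $L^2_k$.
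\item[(2)] If $m_k(u_0)=\Phi_k(u_0)$ for all $k\ge1$, then $u(T)$ has the decay stated in Theorem \ref{T3}.
\end{itemize}
\end{lemma}

The point of (1) is that $m_k$ itself is not controlled by the $L^2_k$-norm. We first deduce the theorem from the lemma.

\subsection{The fixed point argument}

For $0<\epsilon_k\le1$ define real Schwartz functions $\varphi_k$ by
\[
\widehat{\varphi_k}(\xi)=\frac{(-i\xi)^k}{k!}\phi(\xi/\epsilon_k).
\]
Then $m_j(\varphi_k)=\delta_{jk}$ and $\|\varphi_k\|_{L^2_k}\lesssim_k\epsilon_k^{1/2}$. We choose numbers $C_k$ and $\epsilon_k$ inductively. Let $C_k$ be a bound for $|\Phi_k(f+g)|$ over all $f+g\in\mathcal B$ with
\begin{equation}\label{ball}
\|g\|_{L^2_k}\le1+\sum_{j<k}C_j\|\varphi_j\|_{L^2_k}.
\end{equation}
Then choose $\epsilon_k$ so small that $C_k\|\varphi_k\|_{L^2_k}\le2^{-k}\delta$.

Let $\mathcal Q=\prod_{k\ge1}[-C_k,C_k]$, a compact convex subset of $\R^{\mathbb N}$. For $c\in\mathcal Q$, the series $g_c=\sum c_k\varphi_k$ converges in every $L^2_n$, uniformly in $c$. Its terms have Fourier support in $[-2,2]$, so $c\mapsto g_c$ is continuous into $\mathcal S(\R)$. Moreover, $f+g_c\in\mathcal B$, $m_k(f+g_c)=c_k$, and $g_c$ satisfies \eqref{ball} for every $k$.

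Hence $c\mapsto(\Phi_k(f+g_c))_{k\ge1}$ is a continuous map of $\mathcal Q$ into itself. It has a fixed point by the Schauder-Tychonoff theorem, and Lemma \ref{Phi}(2) gives Theorem \ref{T3}.

\subsection{Proof of Lemma \ref{Phi} for non-integer $\alpha$}

For $1\le k<2+\alpha$ set
\[
\Phi_k(u_0)=-\frac k{2T}\int_0^T(T-t)\,m_{k-1}(u^2(t))\,dt,
\]
and set $\Phi_k=0$ for the other $k$. Here $k-1\le2$, so (1) follows from Theorem \ref{T1} with $r=1$. By \eqref{mu}, $m_k(u_0)=\Phi_k(u_0)$ means that $\int_0^T\mu_k\,dt=0$. Thus (2) follows from Section \ref{S4}.

\subsection{Proof of Lemma \ref{Phi} for $\alpha=\pm1$}

For an integer $n\ge1$, let $X_n$ be the space of real $g\in L^2$ with finite norm $\|\widehat g\|_{H^n(0,\infty)}$. The functionals
\[
M_k(g)=(i\partial_\xi)^k\widehat g(0^+),\qquad 0\le k<n,
\]
are bounded on $X_n$. The corresponding limit at $0^-$ is $\overline{M_k(g)}$. Hence $g\in X_n$ belongs to $L^2_n$ if and only if $\im M_k(g)=0$ for all $k<n$, and in that case $M_k(g)=m_k(g)$.

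Let $p_k=(1-\phi(x))x^{-k-1}$. Up to a smooth function, $\widehat{p_k}$ equals $-i\pi\sign(\xi)(-i\xi)^k/k!$. It decays rapidly at infinity together with its derivatives. So $p_k\in X_n$ for all $n$, $\im M_j(p_k)=-\pi\delta_{jk}$, and $p_k-Pp_k$ and $p_k-\widetilde Pp_k$ are Schwartz functions. Every $g\in X_n$ thus decomposes as
\[
g=v+p,\qquad p=-\frac1\pi\sum_{k<n}\im M_k(g)\,p_k,\qquad\|v\|_{L^2_n}\lesssim\|g\|_{X_n}.
\]
We have $v^2\in L^1_{2n}\subset L^1_{n+1}$ and $vp\in L^2_{n+1}$. Also $p_ip_j-p_{i+j+1}\in C_c^\infty$. By \eqref{young},
\begin{equation}\label{prod}
\|P(g^2)-p^2\|_{L^2_{n+1}}+\|\widetilde P(g^2)-p^2\|_{L^2_{n+1}}+\|P(g^2)\|_{X_{n+1}}\lesssim\|g\|^2_{X_n}.
\end{equation}
Writing $M_k(g^2)$ for $M_k(P(g^2))$, we deduce that
\begin{equation}\label{jump}
\im M_k(g^2)=-\frac1\pi\sum_{i+j=k-1}\im M_i(g)\,\im M_j(g),\qquad k\le n .
\end{equation}

\emph{Claim. For $u_0\in\mathcal B$ and $n\ge1$, the solution is bounded in $X_n$ in terms of $\|u_0\|_{L^2_n}$.}

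For $n=1$ this follows from Theorem \ref{T1}, since $m_0(u_0)=0$ gives $\|\Hi u_0\|_{L^2_1}=\|u_0\|_{L^2_1}$. Assume the claim for $n$. By \eqref{prod}, $G$ is bounded in $X_{n+1}$. For $\alpha=\pm1$ the symbol $e^{it\omega}\widetilde\phi$ is smooth on $[0,\infty)$, so \eqref{duh} bounds $l$ in $X_{n+1}$. The functions $u$ and $l$ have the same part $p$, and $l^2=\widetilde P(l^2)$. By \eqref{prod}, $P(u^2)-l^2$ is therefore bounded in $L^2_{n+1}$. Its Fourier support lies in $[-4,4]$, so $F$ is bounded in $L^2_{n+1}$ as well. Proposition \ref{high}(i) bounds $h$ in $L^2_{n+1}\subset X_{n+1}$, which proves the claim.

By interpolation with $L^2$, the map $u_0\mapsto u$ is continuous from $\mathcal B$, with the Schwartz topology, into $C([0,T];X_n)$ for every $n$. We may thus apply $(i\partial_\xi)^k$ at $\xi=0^+$ to the equation
\[
\partial_t\widehat u=i\xi^{1+\alpha}\widehat u-\tfrac i2\xi\,\widehat{u^2},\qquad\xi>0 .
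\]
In both cases $M_0(u)\equiv0$. Since $u(T)\in H^\infty$, it belongs to $\mathcal S(\R)$ as soon as $\im M_k(u(T))=0$ for all $k$.

\subsubsection*{Case $\alpha=-1$}
Here $\frac d{dt}M_k(u)=iM_k(u)+\frac k2M_{k-1}(u^2)$. Hence
\[
\im M_k(u(T))=\sin T\,\big(m_k(u_0)-\Phi_k(u_0)\big),
\]
where
\[
\Phi_k(u_0)=-\frac k{2\sin T}\im\int_0^Te^{i(T-t)}M_{k-1}(u^2)\,dt .
\]
This gives (2). Property (1) follows from the claim and \eqref{prod}.

\subsubsection*{Case $\alpha=1$}
Here
\[
\frac d{dt}M_k(u)=-ik(k-1)M_{k-2}(u)+\frac k2M_{k-1}(u^2).
\]
By \eqref{jump} and $M_0(u)\equiv0$, we get $\im M_1(u)\equiv\im M_2(u)\equiv0$. For $k\ge1$, integrate the real part of the $k$-th equation and insert it into the imaginary part of the $(k+2)$-th. This gives
\[
\im M_{k+2}(u(T))=(k+1)(k+2)T\big(\Phi_k(u_0)-m_k(u_0)\big),
\]
where
\begin{align*}
\Phi_k(u_0)={}&-\frac1T\int_0^T(T-t)\Big(k(k-1)\im M_{k-2}(u)+\frac k2\re M_{k-1}(u^2)\Big)dt\\
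&+\frac1{2(k+1)T}\int_0^T\im M_{k+1}(u^2)\,dt .
\end{align*}
This gives (2). By \eqref{jump} and $M_0(u)\equiv0$, the last integrand involves only $M_j(u)$ with $1\le j\le k-1$. So every term is controlled by $\sup_t\|u(t)\|_{X_k}$, and (1) follows from the claim. \qed

\section{Appendix}

\subsection*{Appendix A: Proof of Lemma \ref{admlem}}

By Lemma \ref{comm} and the embedding $H^\sigma\subset L^3$, all terms in the time-integrated form of \eqref{adm} are continuous on $C([0,T];H^\sigma)$. This proves the first assertion.

For the second we use the commutator argument of Constantin, E and Titi \cite{CET}. Let $u_\epsilon$ be the mollification of $u$ in $x$ at scale $\epsilon$. It satisfies \eqref{adm} with the additional term
\[
\int\partial_x(wu_\epsilon)\,\Gamma_\epsilon\,dx,\qquad\Gamma_\epsilon=(u^2)_\epsilon-u_\epsilon^2 .
\]
Let $d(\epsilon)=\sup_t\sup_{|y|\le\epsilon}\|u(\cdot-y,t)-u(\cdot,t)\|_{L^3}$. Since $H^{1/6}\subset L^3$ and $\{u(t)\}$ is compact in $H^{1/2}$, we have $d(\epsilon)=o(\epsilon^{1/3})$. Moreover,
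\[
\|\Gamma_\epsilon\|_{L^{3/2}}\lesssim d(\epsilon)^2,\qquad\|\partial_x(wu_\epsilon)\|_{L^3}\lesssim1+\epsilon^{-1}d(\epsilon).
\]
The additional term therefore tends to zero uniformly in $t$, while $u_\epsilon\to u$ in $C([0,T];H^\sigma)$. \qed

\subsection*{Appendix B: Proof of Lemma \ref{mult}}

(i) The part of $m$ supported in $|\xi|\sim\nu\lesssim1$ contributes $O(\nu^{1+\gamma+n}\langle\nu x\rangle^{-M})$ to $\kappa^{(n)}(x)$, for every $M$. Sum over dyadic $\nu$.

(ii) Let $n\ge0$ be the number of terms in the sum. Then $\rho<n+\gamma+1/2$, and $k+1/2<\rho$ for $0\le k<n$. The function to be estimated is
\[
\int\Big(\kappa(x-y)-\sum_{k<n}\frac{(-y)^k}{k!}\kappa^{(k)}(x)\Big)f(y)\,dy .
\]
On $|y|\le\jx/2$, the bracket is $O(|y|^n\jx^{-1-\gamma-n})$. By the Cauchy-Schwarz inequality, $\jx^\rho$ times the contribution of this region is
\[
O\big(\jx^{\max\{\rho-n-1-\gamma,\,-1/2-\gamma\}+\epsilon}\,\|f\|_{L^2_\rho}\big)\qquad\text{for every }\epsilon>0 .
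\]
For small $\epsilon$ the exponent is less than $-1/2$, so this belongs to $L^2$.

On $|y|>\jx/2$ we estimate the terms separately. After multiplication by $\jx^\rho$, the first is bounded by a multiple of $|\kappa|*(\langle\cdot\rangle^\rho|f|)$, and $\kappa\in L^1$. The others are bounded by
\[
\jx^{\rho-1-\gamma-k}\int_{|y|>\jx/2}|y|^k|f|\,dy\lesssim\jx^{-1/2-\gamma}\|f\|_{L^2_\rho}.
\]

(iii) If $q_i$ has degree $\gamma_i$, then $q_i^\vee$ is an even or odd homogeneous distribution of degree $-1-\gamma_i$. It is not supported at the origin, because $q_i$ is not a polynomial. Hence $|q_i^\vee(x)|=d_i|x|^{-1-\gamma_i}$ for $x\ne0$, with $d_i>0$. The function $((1-\widetilde\phi)q_i)^\vee$ decays rapidly at infinity. If some $c_i\ne0$, the smallest such $\gamma_i$ gives
\[
\Big|\Big(\widetilde\phi\sum c_jq_j\Big)^\vee(x)\Big|\sim|x|^{-1-\gamma_i}\qquad\text{for large }|x|.
\]
This function is not in $L^2_\rho$, since $\gamma_i\le\rho-1/2$. \qed

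\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland, and J.-C. Saut. Nonlocal models for nonlinear, dispersive waves. \emph{Phys. D}, 40:360--392, 1989.

\bibitem{CET} P. Constantin, W. E, and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba. A pointwise estimate for fractionary derivatives with applications to partial differential equations. \emph{Proc. Natl. Acad. Sci. USA}, 100:15316--15317, 2003.

\bibitem{Cu} A. Cunha. On decay of the solutions for the dispersion generalized-Benjamin-Ono and Benjamin-Ono equations. arXiv:2204.02517.

\bibitem{CR} A. Cunha and O. Ria\~no. The generalized fractional KdV equation in weighted Sobolev spaces. arXiv:2212.11160.

\bibitem{Fl} C. Flores. On decay properties of solutions to the IVP for the Benjamin-Ono equation. \emph{J. Dynam. Differential Equations}, 25:907--923, 2013.

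\bibitem{Six} G. Fonseca, F. Linares, A. J. M\'endez, G. Ponce, O. Ria\~no, and G. Rodr\'iguez-Blanco. From decay to regularity: the dispersion generalized Benjamin-Ono equation. arXiv:2611.20341.

\bibitem{FLP1} G. Fonseca, F. Linares, and G. Ponce. The IVP for the Benjamin-Ono equation in weighted Sobolev spaces II. \emph{J. Funct. Anal.}, 262:2031--2049, 2012.

\bibitem{FLP2} G. Fonseca, F. Linares, and G. Ponce. The IVP for the dispersion generalized Benjamin-Ono equation in weighted Sobolev spaces. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:763--790, 2013.

\bibitem{FP} G. Fonseca and G. Ponce. The IVP for the Benjamin-Ono equation in weighted Sobolev spaces. \emph{J. Funct. Anal.}, 260:436--459, 2011.

\bibitem{FRR} G. Fonseca, O. Ria\~no, and G. Rodr\'iguez-Blanco. Decay and regularity properties for the dispersion generalized Benjamin-Ono equation. arXiv:2608.10767.

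\bibitem{HIKK} S. Herr, A. D. Ionescu, C. E. Kenig, and H. Koch. A para-differential renormalization technique for nonlinear dispersive equations. \emph{Comm. Partial Differential Equations}, 35:1827--1875, 2010.

\bibitem{Io} R. J. Iorio. Unique continuation principles for the Benjamin-Ono equation. \emph{Differential Integral Equations}, 16:1281--1291, 2003.

\bibitem{ILP} P. Isaza, F. Linares, and G. Ponce. On decay properties of solutions of the $k$-generalized KdV equation. \emph{Comm. Math. Phys.}, 324:129--146, 2013.

\bibitem{K} T. Kato. On the Cauchy problem for the (generalized) Korteweg-de Vries equation. In \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, pages 93--128. Academic Press, 1983.

\bibitem{KT} H. Koch and N. Tzvetkov. On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$. \emph{Int. Math. Res. Not.}, 2003:1449--1464, 2003.

\bibitem{LPS} F. Linares, D. Pilod, and J.-C. Saut. Dispersive perturbations of Burgers and hyperbolic equations I: local theory. \emph{SIAM J. Math. Anal.}, 46:1505--1537, 2014.

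\bibitem{LP} F. Linares and G. Ponce. On decay and regularity properties of solutions to the Benjamin-Ono equation. \emph{Math. Res. Lett.}, 33:313--340, 2026.

\bibitem{MPV1} L. Molinet, D. Pilod, and S. Vento. On well-posedness for some dispersive perturbations of Burgers' equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1719--1756, 2018.

\bibitem{MPV2} L. Molinet, D. Pilod, and S. Vento. Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation. arXiv:2506.17801.

\bibitem{R} O. Ria\~no. On persistence properties in weighted spaces for solutions of the fractional Korteweg-de Vries equation. arXiv:2011.05687.

\end{thebibliography}

\end{document}
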